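\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\dwb}{d_{\mathrm{W}_\beta}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Stable approximation without heat kernel estimates]
{Non-integrable stable approximation without heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

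\begin{abstract}
We give a short proof of the Stein bound of Chen, Nourdin, Xu, Yang and Zhang for $\al$-stable approximation with $\al\in(0,1]$. In place of pointwise heat kernel estimates we use a single fact, the integrability of the derivative of the stable density, which follows from Plancherel's identity. The argument also covers totally skewed laws. Combined with a telescoping sum, the same estimates give their rates in the generalized central limit theorem, with no smoothness assumption on the tails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Normalized sums of independent heavy-tailed random variables are approximated by stable laws. When the index $\al$ is at most $1$ the limit has no mean, so the error cannot be measured against all Lipschitz functions. One fixes $0<\be<\al$, writes $\br{x}=|x|\wedge|x|^\be$, and works with
\[
\dwb(F,Z)=\sup_{h\in\HH_\be}\big|\E h(F)-\E h(Z)\big|,\qquad
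\HH_\be=\{h:\ |h(x)-h(y)|\le\br{x-y}\ \text{for all }x,y\}.
\]
Here $Z$ is stable, and the distance is understood to be infinite if $\E|F|^\be=\infty$.

Stein's method for stable laws was set up by Xu \cite{Xu} and by Chen, Nourdin and Xu \cite{CNX} for $\al>1$. Chen, Nourdin, Xu, Yang and Zhang \cite{CNXYZ} treated $\al\le1$. Their main theorem bounds $\dwb(F,Z)$ by the expectation of a Stein operator, tested on functions with prescribed regularity. Its proof imports pointwise bounds on the stable density, its increments and its derivatives from the theory of heat kernels. These are used to solve Stein's equation along an Ornstein--Uhlenbeck type process, and then to estimate the solution through five further lemmas. The multivariate extension \cite{CNXY} also rests on pointwise bounds. The Fourier approaches of Arras and Houdr\'e \cite{AH} and of Upadhye and Barman \cite{UB} ask for test functions smoother than those of $\HH_\be$.

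The purpose of this paper is to remove the heat kernel theory from the proof. We first reduce to smooth compactly supported test functions, for which Stein's equation is the fundamental theorem of calculus along one curve. We then let the nonlocal operator act on the smoothed test function, and never on the density $p$. The only thing left to know about $p$ is that $p'\in L^1$, and each modulus of continuity in the theorem comes from one elementary integral. The same estimates replace the leave-one-out and truncation arguments of \cite[Section 4]{CNXYZ} by a single telescoping sum.

Several ingredients come from earlier work. Our solution of Stein's equation is the one given by Barbour's generator approach \cite{Barbour} and used in \cite{CNXYZ}, after a change of time; the splitting of its time integral also appears there. Gradient bounds for L\'evy semigroups are well known, see e.g.\ \cite{SSW}, and we obtain ours by the classical Carlson--Beurling argument. The closest precedent for Stein factors without pointwise density estimates is due to Arras \cite{Arras}, for symmetric laws with $\al\in(1,2)$. The telescoping sum is Lindeberg's method in Trotter's form \cite{Trotter}. It was applied to stable limits by Chen and Xu \cite{CX} for smooth test functions, and combined with gradient estimates by Chen, Shao and Xu \cite{CSX} and, in total variation, by Li, Xu and Yang \cite{LXY}. A different route to rates in the stable limit theorem, through Poisson space, is taken in \cite{ACDH}.

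\medskip
Throughout, $0<\be<\al\le1$ and $\de\in[-1,1]$, with $\de=0$ if $\al=1$. We write $\norm{\cdot}$ for the supremum norm. Constants depend only on their subscripts, and never on $\de$. Statements of \cite{CNXYZ} are numbered as in its arXiv version of March 2019.

\subsection{Statement of results}
Let $Z\sim S_\al(\de)$, that is, $\E e^{i\lambda Z}=e^{\psi(\lambda)}$ with
\[
\psi(\lambda)=-|\lambda|^\al\Big(1-i\de\operatorname{sign}(\lambda)\tan\frac{\pi\al}2\Big)\quad(\al<1),
\qquad \psi(\lambda)=-|\lambda|\quad(\al=1).
\]
Its L\'evy measure is
\[
\nu(du)=\frac{d_\al}2\,\frac{1+\de\operatorname{sign}(u)}{|u|^{1+\al}}\,du,\qquad
d_\al=\frac{-1}{\Gamma(-\al)\cos\frac{\pi\al}2}\quad(\al<1),\qquad d_1=\frac2\pi,
\]
and the associated operator, denoted by $\LL^{\al,\de}$ in \cite{CNXYZ}, is
\[
\LL g(x)=\int\big[g(x+u)-g(x)-ug'(x)\one_{\{\al=1,\,|u|<1\}}\big]\,\nu(du).
\]
We quote two textbook facts about $Z$: the L\'evy--Khintchine identity $\LL e^{i\lambda\cdot}=\psi(\lambda)e^{i\lambda\cdot}$ \cite[Lemma 14.11]{Sato}, and $\E|Z|^\be<\infty$ \cite[Property 1.2.16]{ST}. For $0<r\le1$, put
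\[
\ell(r)=\begin{cases}1,&\al<1,\\ \log(e/r),&\al=1,\end{cases}
\qquad\qquad \omega(r)=r^\al\ell(r).
\]

\begin{theorem}\label{thm1}
There is a class $\mathcal F_\be$ of smooth functions such that, for every real random variable $F$, the expectations below exist and
\begin{equation}\label{e:main}
\dwb(F,Z)\le\sup_{f\in\mathcal F_\be}\Big|\E[\LL f(F)]-\frac1\al\E[Ff'(F)]\Big|.
\end{equation}
Every $f\in\mathcal F_\be$ has the following properties, where $r=|x-y|$.
\begin{itemize}
\item[a.] $|f(x)-f(y)|\le\frac\al\be\,(r\wedge r^\be)$ for all $x,y$.
\item[b.] $\norm{f'}\le\al$, and $|f'(x)-f'(y)|\le C_\al\,\omega(r)$ for $0<r\le1$.
\item[c.] $\norm{\LL f}\le C_{\al,\be}$, and $|\LL f(x)-\LL f(y)|\le C_{\al,\be}\,r\log(e/r)$ for $0<r\le1$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains both parts of \cite[Theorem 1.3]{CNXYZ}. For $\al<1$, that theorem asks for a global $\al$-H\"older bound on $f'$ and global $\gamma$-H\"older bounds on $\LL f$ for all $\gamma\in(0,1)$. They follow from b and c, because $r\log(e/r)\le C_\gamma r^\gamma$ for $r\le1$, while the supremum bounds take care of $r>1$. The values $\de=\pm1$ are excluded in \cite{CNXYZ} and allowed here. For $\al=1$ the constant in c depends on $\be$, as it does in \cite[Proposition 3.2]{CNXYZ}. This is unavoidable: with $F=0$, the left side of \eqref{e:main} equals $\E\br Z$, which diverges as $\be\uparrow1$.
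\end{remark}

We turn to the generalized central limit theorem. Let $X_1,X_2,\dots$ be i.i.d.\ with
\begin{equation}\label{e:tails}
\PP(X_1>x)=(1+\de)\frac{A+\epsilon(x)}{x^\al},\qquad
\PP(X_1\le-x)=(1-\de)\frac{A+\epsilon(-x)}{x^\al},\qquad x>0,
\end{equation}
where $A>0$ and $K=\sup|\epsilon|<\infty$. As in the proofs and examples of \cite{CNXYZ}, these identities also define $\epsilon$ near the origin. If $\de=\pm1$, take $\epsilon=0$ on the half-line that carries no mass. The function $G(x)=\epsilon(x)|x|^{-\al}$ is locally of bounded variation on $\R\setminus\{0\}$, and $|dG|$ denotes its variation measure there. Set
\[
\sigma=(2A\al/d_\al)^{1/\al},\qquad N=\sigma n^{1/\al},\qquad
J_n=\int_0^N\big[(1+\de)G(x)-(1-\de)G(-x)\big]\,dx,
\]
\[
S_n=\frac1N\Big(X_1+\dots+X_n-\one_{\{\al=1\}}\,n\,\E\big[X_1\one_{\{|X_1|<N\}}\big]\Big).
\]

\begin{theorem}\label{thm2}
Let $n\ge1$.

\noindent i) If $\al<1$, then
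\[
\dwb(S_n,Z)\le C_{\al,\be,A}\Big[\frac1n+n^{-\frac1\al}\!\int_{|x|<N}\!|x|^{1+\al}|dG|
+n^{1-\frac\be\al}\!\int_{|x|\ge N}\!|x|^\be|dG|+n^{1-\frac1\al}|J_n|\Big].
\]
ii) If $\al=1$, then $|J_n|\le C_{A,K}\log(en)$ and
\[
\dwb(S_n,Z)\le C_{\be,A,K}\Big[(1+J_n^2)\frac{\log(en)}n+\frac1n\int_{|x|<N}\!x^2\log\frac{eN}{|x|}\,|dG|
+n^{1-\be}\!\int_{|x|\ge N}\!|x|^\be|dG|\Big].
\]
\end{theorem}

This implies \cite[Theorem 1.6]{CNXYZ}, see Remark \ref{r:compare}. The hypothesis made there that $\epsilon$ is eventually $C^2$, and the error terms involving $\epsilon'$, are not needed. For the symmetric Pareto law with $\al=1$, the rate improves from $n^{-1}(\log n)^2$ to $n^{-1}\log n$.

\subsection{Plan of the paper}
Section \ref{s:prelim} contains the smoothing estimates and the solution of Stein's equation. Theorem \ref{thm1} is proved in Section \ref{s:stein} and Theorem \ref{thm2} in Section \ref{s:clt}. The Pareto example is computed in Section \ref{s:example}.

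\section{Preliminaries}\label{s:prelim}

\subsection{Distance $\dwb$}
Let $\HH_\be^0=\HH_\be\cap C_c^\infty(\R)$.

\begin{lemma}\label{l:reduce}
For every $F$, the supremum defining $\dwb(F,Z)$ may be restricted to $\HH^0_\be$.
\end{lemma}

\begin{proof}
Mollification preserves $\HH_\be$ and approximates its elements uniformly, so it suffices to reduce to compact support. Since $\br\cdot$ is subadditive, the compactly supported function $w_R(x)=(R-\br x)^+$ lies in $\HH_\be$. Given $h\in\HH_\be$ with $h(0)=0$, the functions $(h\wedge w_R)\vee(-w_R)$ lie in $\HH_\be$, have compact support, are dominated by $\br\cdot$, and tend to $h$ as $R\to\infty$. If $\E\br F<\infty$, we conclude by dominated convergence. Otherwise
\[
\E w_R(Z)-\E w_R(F)=\E[\br F\wedge R]-\E[\br Z\wedge R]\longrightarrow\infty,
\]
so the restricted supremum is infinite too.
\end{proof}

\subsection{Properties of the stable semigroup}
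Let $P_tg(x)=\E g(x+t^{1/\al}Z)$. This semigroup contracts the supremum norm and preserves $\HH_\be$.

\begin{lemma}\label{l:grad}
If $g\in C^1$ is bounded with bounded derivative, then $\norm{P_t(g')}\le C_\al t^{-1/\al}\norm g$ for all $t>0$.
\end{lemma}

\begin{proof}
Since $|e^{\psi(\lambda)}|=e^{-|\lambda|^\al}$, the variable $Z$ has a smooth density $p$ vanishing at infinity, and $p'$ is, up to a constant factor, the Fourier transform of $\phi(\lambda)=\lambda e^{\psi(\lambda)}$. The function $\phi$ is $C^1$, with $\phi'=(1+\al\psi)e^\psi$, and $|\psi(\lambda)|\le C_\al|\lambda|^\al$. By the Cauchy--Schwarz inequality and Plancherel's identity,
\[
\Big(\int|p'|\Big)^2\le\pi\int(1+x^2)p'(x)^2\,dx=\frac12\int\big(|\phi|^2+|\phi'|^2\big)\le C_\al.
\]
Now integrate by parts: $P_t(g')(x)=-t^{-1/\al}\int g(x+t^{1/\al}z)p'(z)\,dz$.
\end{proof}

For $h\in\HH^0_\be$, write
\[
h_t(x)=P_th(x)=\frac1{2\pi}\int e^{i\lambda x+t\psi(\lambda)}\,\widehat h(\lambda)\,d\lambda .
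\]
As $\widehat h$ decays rapidly, $h_t(x)$ is smooth on $[0,\infty)\times\R$ with bounded derivatives of all orders. The operators $\partial_x$, $\LL$ and $P_t$ act on it as Fourier multipliers, so they commute, and
\begin{equation}\label{e:heat}
\partial_th_t=\LL h_t .
\end{equation}

When $\al=1$ the measure $\nu$ is symmetric. Hence, in all cases,
\[
\LL g=\int\Delta_ug\;\nu(du),\qquad
\Delta_ug(x):=\begin{cases}g(x+u)-g(x),&\al<1,\\ \frac12\big(g(x+u)+g(x-u)\big)-g(x),&\al=1.\end{cases}
\]
We shall repeatedly use the scaling relation
\begin{equation}\label{e:scale}
\int\varphi(su)\,\nu(du)=s^\al\int\varphi(u)\,\nu(du),\qquad s>0.
\end{equation}

\begin{lemma}\label{l:smooth}
Let $h\in\HH^0_\be$, $0<t\le1$ and $x,y\in\R$. Then
\begin{itemize}
\item[(1)] $\norm{h_t''}\le C_\al t^{-1/\al}$ and $|h_t'(x)-h_t'(y)|\le C_\al\big(1\wedge|x-y|t^{-1/\al}\big)$;
\item[(2)] $|\LL h_t(x)|\le\int|\Delta_uh_t(x)|\,\nu(du)\le C_{\al,\be}\,\ell(t)$;
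\item[(3)] $\norm{(\LL h_t)'}\le C_\al/t$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $\norm{h_t'}\le\norm{h'}\le1$, and Lemma \ref{l:grad} with $g=h'$ bounds $h_t''$.

(2) Since $h_t\in\HH_\be$, we have $|\Delta_uh_t|\le\br u$, which is $\nu$-integrable if $\al<1$. If $\al=1$, then (1) also gives $|\Delta_uh_t|\le Cu^2/t$, so the integral is at most a constant times
\[
\int_0^t\frac{du}t+\int_t^1\frac{du}u+\int_1^\infty u^{\be-2}\,du\le C_\be\log(e/t).
\]

(3) If $\al<1$, then $|\Delta_uh_t'|\le C_\al(1\wedge|u|t^{-1/\al})$ by (1). If $\al=1$, Lemma \ref{l:grad} with $g=h_{t/2}''$ gives $\norm{h_t'''}\le Ct^{-2}$, so that $|\Delta_uh_t'|\le C(1\wedge u^2t^{-2})$. In both cases the $\nu$-integral of the bound is at most $C_\al/t$, by \eqref{e:scale}.
\end{proof}

\subsection{Solving Stein's equation}
Write $s=s(t)=(1-t)^{1/\al}$ for $0\le t\le1$, so that $s^\al=1-t$ and $s'=-s^{1-\al}/\al$.

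\begin{lemma}\label{l:solve}
For $h\in\HH^0_\be$, the function
\begin{equation}\label{e:f}
f(x)=-\int_0^1\frac{h_t(sx)-h_t(0)}{1-t}\,dt
\end{equation}
is smooth and satisfies property a of Theorem \ref{thm1}. Moreover,
\begin{equation}\label{e:formulas}
f'(x)=-\int_0^1s^{1-\al}\,h_t'(sx)\,dt,\qquad \LL f(x)=-\int_0^1(\LL h_t)(sx)\,dt,
\end{equation}
and
\begin{equation}\label{e:stein}
\LL f(x)-\frac1\al xf'(x)=h(x)-\E h(Z).
\end{equation}
\end{lemma}

\begin{proof}
We have $|h_t(sx)-h_t(sy)|\le s^\be\br{x-y}$ and $\int_0^1s^\be(1-t)^{-1}dt=\al/\be$. So \eqref{e:f} converges and a holds. For $j\ge1$, the $j$-th derivative in $x$ of the integrand is bounded by $\norm{h^{(j)}}$. This gives the smoothness of $f$ and the formula for $f'$. By \eqref{e:scale},
\[
\LL f(x)=-\int\!\!\int_0^1\frac{(\Delta_{su}h_t)(sx)}{s^\al}\,dt\,\nu(du)=-\int_0^1\!\!\int(\Delta_uh_t)(sx)\,\nu(du)\,dt,
\]
where Fubini's theorem applies by Lemma \ref{l:smooth}(2). This is the formula for $\LL f$. Finally, \eqref{e:heat} and the chain rule give
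\[
\LL f(x)-\frac1\al xf'(x)=-\int_0^1\frac d{dt}\big[h_t(s(t)x)\big]\,dt=h_0(x)-h_1(0),
\]
which is \eqref{e:stein}.
\end{proof}

\section{Regularity of the solution and proof of Theorem \ref{thm1}}\label{s:stein}

\subsection{The regularity estimates}

\begin{proposition}\label{p:reg}
For $h\in\HH^0_\be$, the function \eqref{e:f} satisfies properties b and c of Theorem \ref{thm1}.
\end{proposition}

\begin{proof}
By \eqref{e:formulas}, $\norm{f'}\le\int_0^1s^{1-\al}dt=\al$ and $\norm{\LL f}\le C_{\al,\be}\int_0^1\ell(t)\,dt\le C_{\al,\be}$. Let $0<r=|x-y|\le1$, and recall that $s\le1$. By Lemma \ref{l:smooth}(1), $|f'(x)-f'(y)|$ is at most $C_\al$ times
\begin{equation}\label{e:omega}
\int_0^1\big(1\wedge rt^{-1/\al}\big)\,dt=r^\al+r\int_{r^\al}^1t^{-1/\al}\,dt\le C_\al\,\omega(r).
\end{equation}
By Lemma \ref{l:smooth}(2) for $t<r$ and Lemma \ref{l:smooth}(3) for $t>r$, the difference $|\LL f(x)-\LL f(y)|$ is at most $C_{\al,\be}$ times
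\[
\int_0^r\log(e/t)\,dt+\int_r^1\frac rt\,dt=2r\log(e/r).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $\mathcal F_\be$ consist of the functions \eqref{e:f} with $h\in\HH^0_\be$. They satisfy a--c by Lemma \ref{l:solve} and Proposition \ref{p:reg}. Since $\LL f$ and $h$ are bounded, \eqref{e:stein} shows that $xf'(x)$ is bounded, so both expectations in \eqref{e:main} exist. Evaluate \eqref{e:stein} at $F$, take expectations, and apply Lemma \ref{l:reduce}. \qed

\begin{remark}
The theorem does not require solving \eqref{e:stein} for nonsmooth $h$, but this also follows. Let $h\in\HH_\be$ with $h(0)=0$. The proof of Lemma \ref{l:reduce} provides $h^k\in\HH^0_\be$ with $h^k\to h$ pointwise and $|h^k|\le1+\br\cdot$. By dominated convergence, the corresponding solutions $f_k$ tend pointwise to the function $f$ given by \eqref{e:f}. By b and the Arzel\`a--Ascoli theorem, $f_k'\to f'$ locally uniformly. By a, b and dominated convergence, $\LL f_k\to\LL f$ pointwise. Thus \eqref{e:stein} and a--c hold for every $h\in\HH_\be$.
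\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{s:clt}

\subsection{A bound for arbitrary i.i.d.\ summands}
Set
\[
R_ug(x)=g(x+u)-g(x)-ug'(x)\one_{\{|u|<1\}},
\]
so that $\LL g=\int R_ug\,\nu(du)+bg'$, where $b=\int_{|u|<1}u\,\nu(du)$ if $\al<1$ and $b=0$ if $\al=1$. Given i.i.d.\ real random variables $\xi_1,\dots,\xi_n$, define
\[
\rho=n\,\mathrm{Law}(\xi_1)-\nu\ \text{ on }\R\setminus\{0\},\qquad
m=n\,\E\big[\xi_1\one_{\{|\xi_1|<1\}}\big]-b,\qquad \tau=m\one_{\{\al=1\}}.
\]
The signed measure $\rho$ is finite away from the origin, and $|\rho|$ denotes its variation.

\begin{proposition}\label{p:sum}
With $S=\xi_1+\dots+\xi_n-\tau$,
\[
\dwb(S,Z)\le C_{\al,\be}\Big[(1+\tau^2)\frac{\ell(1/n)}n+|m-\tau|
+\int_{|u|<1}|u|\,\omega(|u|)\,d|\rho|+\int_{|u|\ge1}|u|^\be\,d|\rho|\Big].
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:reduce} we may take $h\in\HH^0_\be$. Let $Tg(x)=\E g(x+\xi_1-\tau/n)$. Then $T$ is a contraction, and
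\[
\E h_{1/n}(S)-\E h_{1/n}(Z)=T^nh_{1/n}(0)-h_{1+1/n}(0)=\sum_{k=1}^nT^{n-k}\big(Th_{k/n}-h_{(k+1)/n}\big)(0).
\]
By \eqref{e:heat} and Lemma \ref{l:smooth}(2), $\norm{h_{1/n}-h}\le C_{\al,\be}\,\ell(1/n)/n$. It therefore suffices to bound the sum of $\norm{Th_t-h_{t+1/n}}$ over $t=1/n,2/n,\dots,1$.

We compare the two functions at the point $x+\tau/n$. By the definitions of $\rho$ and $m$,
\[
Th_t(x+\tau/n)=\E h_t(x+\xi_1)=h_t(x)+\frac1n\Big[\LL h_t(x)+mh_t'(x)+\int R_uh_t(x)\,\rho(du)\Big].
\]
Taylor's formula for $\theta\mapsto h_{t+\theta}(x+\tau\theta)$, together with \eqref{e:heat} and the contractivity of $P_\theta$, gives
\[
\Big|h_{t+1/n}(x+\tau/n)-h_t(x)-\frac1n\big[\LL h_t(x)+\tau h_t'(x)\big]\Big|\le\frac{\norm{(\LL+\tau\partial_x)^2h_t}}{2n^2}.
\]
Subtracting, and using $\norm{h_t'}\le1$, we obtain
\begin{equation}\label{e:step}
\norm{Th_t-h_{t+1/n}}\le\frac{|m-\tau|}n+\frac1n\int\norm{R_uh_t}\,|\rho|(du)+\frac{\norm{(\LL+\tau\partial_x)^2h_t}}{2n^2}.
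\end{equation}

The first terms of \eqref{e:step} add up to $|m-\tau|$. For the second, $\norm{R_uh_t}\le|u|^\be$ if $|u|\ge1$. If $|u|<1$, Lemma \ref{l:smooth}(1) gives $\norm{R_uh_t}\le C_\al|u|(1\wedge|u|t^{-1/\al})$. This bound is nonincreasing in $t$, so its average over $t=1/n,\dots,1$ is at most its integral over $(0,1)$, hence at most $C_\al|u|\,\omega(|u|)$ by \eqref{e:omega}.

For the third term, we claim that $\norm{(\LL+\tau\partial_x)^2h_t}\le C_{\al,\be}(1+\tau^2)t^{-\al}$. If $\al<1$, then $\tau=0$ and $|\Delta_u\LL h_t|\le C_{\al,\be}(1\wedge|u|/t)$ by Lemma \ref{l:smooth}(2),(3), so the claim follows from \eqref{e:scale}. If $\al=1$, then $\psi(\lambda)^2=\lambda^2$, so that
\[
(\LL+\tau\partial_x)^2h_t=(\tau^2-1)h_t''+2\tau(\LL h_t)',
\]
and the claim follows from Lemma \ref{l:smooth}(1),(3). Since $n^{-2}\sum_{k=1}^n(k/n)^{-\al}\le C_\al\,\ell(1/n)/n$, the proof is complete.
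\end{proof}

\subsection{Specialization to the tails \eqref{e:tails}}
Take $\xi_i=X_i/N$, so that $S=S_n$. Since $nAN^{-\al}=d_\al/(2\al)$, the leading terms in \eqref{e:tails} cancel against $\nu$. For $u>0$ we are left with
\[
\rho\big((u,\infty)\big)=n(1+\de)G(Nu),\qquad \rho\big((-\infty,-u]\big)=n(1-\de)G(-Nu).
\]
The image of $|\rho|$ under $u\mapsto Nu$ is thus at most $2n|dG|$. Hence the two integrals in Proposition \ref{p:sum} are bounded, up to a factor $C_{\al,\be,A}$, by the two integral terms of Theorem \ref{thm2}.

It remains to estimate $m$. By Fubini's theorem,
\[
m=\int_0^1\big[\rho((u,\infty))-\rho((-\infty,-u])\big]\,du-\big[\rho([1,\infty))-\rho((-\infty,-1])\big].
\]
(When $\al=1$, apply it to the law of $\xi_1$; the symmetric measure $\nu$ cancels in each bracket.) The integral equals $nJ_n/N$, and so
\[
|m|\le\sigma^{-1}n^{1-1/\al}|J_n|+|\rho|(\{|u|\ge1\}).
\]
If $\al<1$, we bound the last term by $\int_{|u|\ge1}|u|^\be d|\rho|$, and i) follows. If $\al=1$, we bound it by $n\PP(|X_1|\ge N)+\nu(\{|u|\ge1\})\le C_{A,K}$. Then $\tau^2\le C_{A,K}(1+J_n^2)$, which gives the inequality in ii). In this case the integrand of $J_n$ equals $\PP(X_1>x)-\PP(X_1\le-x)$ and is bounded in modulus by $1\wedge(2K/x)$. Therefore $|J_n|\le C_{A,K}\log(en)$. \qed

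\begin{remark}\label{r:compare}
Every term in Theorem \ref{thm2} i) occurs in the bound of \cite[Theorem 1.6 i)]{CNXYZ}. In ii), the two integrals are dominated by the corresponding ones there. For $n\ge2$, the estimate of $J_n$ gives
\[
(1+J_n^2)\,n^{-1}\log(en)\le C_{A,K}\,(1+|J_n|)\,n^{-1}(\log n)^2,
\]
and the right side is the remaining part of their bound. For $n=1$, our first term is at most $C_{A,K}$ and is absorbed by the first integral. Indeed, $\nu$ gives mass $2$ to $\{1/(2\pi)<|u|<1/\pi\}$, so $|\rho|$ gives this set mass at least $1$.
\end{remark}

\section{An example}\label{s:example}
Consider the Pareto law, $\PP(X_1>x)=\frac{1+\de}2x^{-\al}$ and $\PP(X_1\le-x)=\frac{1-\de}2x^{-\al}$ for $x\ge1$. Here $A=\frac12$ and, on each half-line carrying mass, $G(x)=\frac12(1-|x|^{-\al})\one_{\{|x|<1\}}$. Thus $|dG|\le\frac\al2|x|^{-1-\al}\one_{\{|x|<1\}}dx$. Once $N\ge1$, the integral over $\{|x|\ge N\}$ vanishes, and $J_n$ equals $-\al\de/(1-\al)$ if $\al<1$ and $0$ if $\al=1$. Theorem \ref{thm2} yields
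\[
\dwb(S_n,Z)=\begin{cases}O\big(n^{-1}+|\de|\,n^{1-1/\al}\big),&\al<1,\\[2pt] O\big(n^{-1}\log n\big),&\al=1.\end{cases}
\]
The first rate is that of \cite[Example 1]{CNXYZ}, and the second is smaller than theirs by a factor $\log n$. We do not claim that the remaining logarithm is necessary: in total variation, the exact order for $\al=1$ is $n^{-1}$ \cite{LXY}.

\end{document}
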